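\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\title{Sharp cost analysis for subset simulation\\ with convex failure domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subset simulation is a standard method for estimating a small probability of failure $P_f$. Its cost is commonly quoted as $|\log P_f|^r$ with $2\le r\le3$, a figure that rests on unverified assumptions about the Markov chains. We determine the exponent for Gaussian inputs, preconditioned Crank--Nicolson moves and regular convex limit-state functions. With prescribed thresholds, relative accuracy $\varepsilon$ is reached with $\mathcal O(\varepsilon^{-2}|\log P_f|^{5/2})$ model evaluations, uniformly in the stochastic dimension. The chains have length of order $|\log P_f|^{1/2}$, far below their relaxation time. The exponent $5/2$ is sharp: for a smooth convex limit-state function whose most likely failure points do not lie on a ray, no choice of parameters is accurate on all levels with a smaller exponent. With $m$ moves per level, the logarithm of the required sample size is of order $|\log P_f|/m^2+\log|\log P_f|$. Chains of bounded length, which are the usual choice, therefore cost a power of $1/P_f$. We prove a breakdown of this kind also for the customary algorithm with adaptive thresholds and step sizes.
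\end{abstract}

\section{Introduction}

In reliability analysis, a system fails when a \emph{limit-state function} (LSF) $G$ of a Gaussian input $U$ is non-positive. The probability of failure $P_f$ is small, and each evaluation of $G$ may require the solution of a partial differential equation. The practical question is how much work a given \emph{relative} accuracy requires. Two errors have to be controlled. The first comes from discretizing the model. Wagner, Latz, Papaioannou and Ullmann \cite{WLPU} bound it for convex failure domains. The second is the sampling error, which they leave aside and which determines the number of model evaluations. It is the subject of this work.

A widely used sampling method is \emph{subset simulation} \cite{AB}, also known as multilevel splitting \cite{BK,CDFG}. It writes $P_f$ as a product of about $|\log P_f|$ conditional probabilities and estimates each of them with short Markov chains, typically of length ten. For Gaussian inputs, a standard choice of chain is conditional sampling \cite{PBZS}, that is, the \emph{preconditioned Crank--Nicolson} (pCN) method \cite{CRSW}. Subset simulation also underlies the multilevel estimators in \cite{ESWD,UP}. Au and Beck \cite{AB} estimate its cost as $|\log P_f|^r$ with $r\le3$. This estimate presumes that the conditional probabilities are estimated equally well on all levels.

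Rigorous results cover idealized sampling and the limit of infinitely many samples for a fixed event \cite{CDFG,CG}. The finite-sample bounds for sequential Monte Carlo known to us \cite{EM,LCV,MMS} ask for chains that are at least as long as their relaxation or mixing time. For tuned pCN chains this time is of order $|\log P_f|$ even for a half-space. Short chains are therefore not covered, and this route leads at best to the exponent $r=3$. Breitung \cite{Br19} gives counterexamples in which the samples are led towards the wrong failure region. For a convex LSF there is no wrong region.

We show that the exponent for convex LSFs is $r=5/2$, and that it is attained only if the chains become longer as the event becomes rarer. With chains of bounded length, the cost is a power of $1/P_f$. This happens already for an ellipse in the plane. Informally, the reason is as follows. Let $\beta$ be of order $|\log P_f|^{1/2}$. From one level to the next, the \emph{most likely failure point} (MLFP) moves sideways by about $1/\beta$. A chain with $m$ moves removes a fraction $m/\beta^2$ of a sideways displacement, so it lags by $\beta/m$ standard deviations. Selection among $N$ samples can make up for this lag if $\log N$ is of order $\beta^2/m^2$.

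Several ideas in the proofs have precedents. Martingale decompositions of particle estimators are classical \cite{DM}, and Eberle and Marinelli \cite{EM} control them by functional inequalities. The transport speed of a path of distributions is used in \cite{GTC} to analyse annealed importance sampling. Time reversal and the notion of lag are familiar from \cite{Neal,VJ}. Our upper bound rests on a comparison of the $L^2$-norms of consecutive levels with leading constant one. Our lower bounds hold for the interacting system with finitely many samples.

Section~\ref{sec:setting} states the results. Sections~\ref{sec:level} and~\ref{sec:upper} prove the upper bound. Sections~\ref{sec:lower} and~\ref{sec:adaptive} prove the lower bounds for prescribed and for adaptive thresholds. Section~\ref{sec:model} adds the discretization error and treats a diffusion problem from \cite{WLPU}.

\section{Problem Setting and Main Results}\label{sec:setting}

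\subsection{Failure events and subset simulation}

Let $\gamma=\mathrm N(0,\mathrm{Id}_n)$, $U\sim\gamma$ and $G:\R^n\to\R$. We write
\[
A(t)=\{G\le t\},\qquad P(t)=\gamma(A(t)),\qquad \mu_t=\gamma(\,\cdot\mid A(t)),\qquad P_f=P(0)>0 .
\]
The Euclidean norm is $|\cdot|$, and $\mu(f)$ is the integral of $f$ with respect to $\mu$. A \emph{pCN move} for a set $A$ with step size $\delta\in(0,1]$ starts from $x\in A$ and proposes
\[
x'=\rho x+\delta\xi,\qquad \rho=\sqrt{1-\delta^2},\qquad \xi\sim\gamma .
\]
It goes to $x'$ if $x'\in A$ and stays at $x$ otherwise. Note that $\delta^2/2\le1-\rho\le\delta^2$.

Fix thresholds $\infty=t_0>t_1>\dots>t_L=0$, and put $A_k=A(t_k)$, $P_k=P(t_k)$, $p_k=P_k/P_{k-1}$ and $\pi_k=\mu_{t_k}$. For $1\le k<L$, fix a step size $\delta_k$ and a chain length $m_k\ge1$. Let $K_k$ be the kernel of the pCN move for $A_k$ with step size $\delta_k$. It is reversible with respect to $\pi_k$.

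\begin{algo}[Prescribed thresholds]\label{alg:fixed}
Draw $X_0^1,\dots,X_0^N$ independently from $\gamma$ and set $\widehat P_0=1$. For $k=1,\dots,L$:
\begin{enumerate}
\item Call the samples $X_{k-1}^i\in A_k$ the \emph{seeds} of level $k$. Let $N\widehat p_k$ be their number and set $\widehat P_k=\widehat p_k\widehat P_{k-1}$. If there is no seed, stop and set all remaining estimates to zero.
\item If $k<L$, generate $X_k^1,\dots,X_k^N$ independently, each by choosing a seed uniformly at random and applying $m_k$ moves of $K_k$.
\end{enumerate}
\end{algo}

The estimate of $P_f$ is $\widehat P_L$. The \emph{cost} is the maximal number of evaluations of $G$, which is $N(1+M)$ with $M=m_1+\dots+m_{L-1}$. We measure the error by the ratios
\[
Z_k=\widehat P_k/P_k,\qquad 0\le k\le L .
\]

\subsection{Assumptions for the upper bound}

Let $\kappa\ge2$ be a constant and $\beta:=G(0)\ge4\kappa^2$. We put $J=(-\beta/\kappa,2\beta)$.

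\begin{assumption}[Regularity of the LSF]\label{ass:G}\leavevmode
\begin{itemize}
\item[(i)] $G$ is convex.
\item[(ii)] There is a seminorm $\|\cdot\|_*$ with $|G(u)-G(u')|\le\|u-u'\|_*$ and $\E\|U\|_*\le\kappa$.
\item[(iii)] There is a $C^1$ vector field $v$ with $|v|\le\kappa$ such that, within $\{G\in J\}$, the function $G$ decreases at unit rate along the integral curves of $v$. The function $d_v(u):=u\cdot v(u)-\operatorname{div}v(u)$ is $\kappa$-Lipschitz.
\end{itemize}
\end{assumption}

By Lemma~\ref{lem:basic} below, $|\log P_f|$ is then of order $\beta^2$. The dimension $n$ does not appear in the assumption.

\begin{example}[Resistance minus load]\label{ex:load}
Let $G(u)=F(u_2,\dots,u_n)-u_1$, where $F$ is convex and satisfies a bound of the form (ii). Then (iii) holds with a constant field $v$. The function $F$ need not be differentiable.
\end{example}

\begin{example}[Smooth LSFs]\label{ex:smooth}
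The usual scaling of asymptotic reliability theory \cite{Br84} is
\begin{equation}\label{eq:scaling}
G(u)=\beta\,g(u/\beta),\qquad g(0)=1,\qquad \inf g<0 .
\end{equation}
Let $g\in C^3(\R^n)$ be convex and Lipschitz, with bounded sublevel sets. Choose a smooth cutoff $\chi$ that equals $1$ on $[\frac12\min g,2]$ and has compact support in $(\min g,3)$. Then $v_0=-\chi(g)\nabla g/|\nabla g|^2$ is a $C^2$ field with compact support. Assumption~\ref{ass:G} holds with $v=v_0(\cdot/\beta)$ and with $\kappa$ independent of $\beta$.
\end{example}

\begin{assumption}[Schedule]\label{ass:S}
We have $L\le\kappa\beta^2$ and $|\beta-t_1|\le\kappa$. For $1\le k<L$, we have $t_k-t_{k+1}\le\kappa/\sqrt k$ and $1/\kappa\le\delta_k\sqrt k\le\kappa$.
\end{assumption}

An explicit choice, which uses only the value $G(0)$, is
\begin{equation}\label{eq:schedule}
L=\lceil\beta^2\rceil,\qquad t_k=\max\{\beta-\sqrt k,0\},\qquad \delta_k=1/\sqrt k .
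\end{equation}

\subsection{Upper and lower bounds for the cost}

\begin{theorem}[Upper bound]\label{thm:upper}
Let Assumptions~\ref{ass:G} and~\ref{ass:S} hold, let $m_k=m$ for all $k$, and let $0<\varepsilon\le1$. There are constants $C,C_0$, depending only on $\kappa$, such that:
\begin{itemize}
\item[(a)] For every $m\ge1$,
\[
\PP\Big[\max_k|Z_k-1|>\varepsilon\Big]\le\frac{C\beta^4}{N\varepsilon^2}\exp\Big(\frac{C\beta^2}{m^2}\Big).
\]
\item[(b)] For $m\ge C_0\beta$,
\[
\PP\Big[|Z_L-1|>\varepsilon\ \text{ or }\ \max_k|Z_k-1|>\tfrac12\Big]\le\frac{C\beta^2}{N\varepsilon^2}.
\]
\end{itemize}
In particular, relative accuracy $\varepsilon$ is reached with probability at least $3/4$ at cost $\mathcal O(\varepsilon^{-2}|\log P_f|^{5/2})$.
\end{theorem}

For the lower bound, let $z(s)$ be the point of $\{g\le s\}$ closest to the origin. Under \eqref{eq:scaling}, the MLFP of $A(t)$ is $\beta z(t/\beta)$.

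\begin{assumption}[Turning MLFPs]\label{ass:turn}
The LSF has the form \eqref{eq:scaling} with a convex $g\in C^2(\R^n)$. The points $z(s)$, $0\le s<1$, do not all lie on one ray from the origin.
\end{assumption}

For example, this holds if the sublevel sets are concentric similar ellipsoids and the origin lies on none of their principal axes.

\begin{theorem}[Lower bounds]\label{thm:lower}\leavevmode
\begin{itemize}
\item[(a)] For every LSF and all parameters of Algorithm~\ref{alg:fixed}, $\E\min\{1,Z_L\}\le P_f^{1/(25N)}$.
\item[(b)] Let Assumption~\ref{ass:turn} hold and $\beta\ge2$. There is $C$, depending only on $g$, such that for all thresholds, step sizes and chain lengths,
\[
\E\min_{0\le k\le L}Z_k\le C\,\frac{\sqrt{\log(N\beta)}}{\beta}\Big(1+\frac M{\beta^2}\Big).
\]
\item[(c)] Let $G(u)=\max\{\beta-u_1,\beta/2-u_2\}$ on $\R^2$ with $\beta\ge2$. For the schedule \eqref{eq:schedule} and $m_k=m$, we have $\E\min\{1,Z_L\}\le Cm\sqrt{\log(N\beta)}/\beta$ with an absolute constant $C$.
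\end{itemize}
\end{theorem}

We call a choice of parameters \emph{accurate} if $\PP[\max_k|Z_k-1|\le\frac12]\ge\frac34$.

\begin{corollary}[The exponent $5/2$]\label{cor:main}
Let $g$ be as in Example~\ref{ex:smooth} and satisfy Assumption~\ref{ass:turn}. There are $c,C>0$ such that for all large $\beta$:
\begin{itemize}
\item[(i)] The least cost of an accurate choice lies between $c\beta^5/\sqrt{\log\beta}$ and $C\beta^5$.
\item[(ii)] For the schedule \eqref{eq:schedule} and $m_k=m\ge1$, the least accurate $N$ satisfies
\[
c\,(\beta^2/m^2+\log\beta)\le\log N\le C\,(\beta^2/m^2+\log\beta).
\]
\end{itemize}
In the setting of Theorem~\ref{thm:lower}(c), both statements hold even if accuracy is required of $Z_L$ alone.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}. For an accurate choice, $\E\min_kZ_k\ge3/8$. Theorem~\ref{thm:lower}(a) gives $N\ge c\beta^2$. If $N\le\beta^5$, part (b) gives $M\ge c\beta^3/\sqrt{\log\beta}$, which proves (i). For \eqref{eq:schedule} we have $M\le m\beta^2$, and (b) gives $\log(N\beta)\ge c\beta^2/m^2$, which proves (ii). The LSF in part (c) satisfies Assumption~\ref{ass:G} with $v=(1,1)$, and the same argument applies with (c) in place of (b).
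\end{proof}

In practice, the thresholds and step sizes are adapted during the run, and all states of the chains are kept \cite{AB,PBZS}.

\begin{algo}[Adaptive thresholds]\label{alg:adaptive}
Let $b=1/p_0\ge2$ be an integer that divides $N$. Draw $N$ independent samples from $\gamma$. For $k=1,2,\dots$:
\begin{enumerate}
\item The seeds are the $N/b$ samples with the smallest values of $G$, with ties broken by index. They keep the order of their indices. The threshold $t_k$ is the largest value of $G$ among them.
\item If $t_k\le0$, set $L=k$ and return $\widehat P$, defined as $b^{1-L}$ times the fraction of samples with $G\le0$.
\item Otherwise, make $b-1$ pCN moves for $A(t_k)$ from each seed. The $N$ states of these chains are the new samples.
\end{enumerate}
Each step size may be any measurable function of the thresholds and acceptance decisions observed so far. If the algorithm does not stop, we set $\widehat P=0$.
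\end{algo}

\begin{theorem}[Breakdown of the adaptive algorithm]\label{thm:adaptive}
Let $n\ge100$, $\theta=1/100$ and $G(u)=\max_{i\le n}\theta^{i-1}(\beta-u_i)$, so that the failure domain is the orthant $[\beta,\infty)^n$. Put $\alpha=0.61\sqrt n\,(\log_2b)/b$. There are $c,C>0$, depending only on $n$ and $b$, such that for all $\beta\ge1$ and every step size rule,
\[
\PP\big[\widehat P>P_f^{\,\alpha}\big]\le C\,N\,P_f^{\,c}.
\]
\end{theorem}

For the usual value $p_0=0.1$ and $n=100$ we have $\alpha>2$. Unless $N$ grows like a power of $1/P_f$, the output is then below $P_f^2$ with probability tending to one. The same LSF satisfies Assumption~\ref{ass:G} with $v=(\theta^{1-i})_{i\le n}$ and $\kappa=\kappa(n)$, so Theorem~\ref{thm:upper} applies to it.

The proofs proceed in the following steps.
\begin{itemize}
\item[(P1)] We bound the conditional probabilities and the acceptance probabilities from below.
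\item[(P2)] We show that the $L^2$-norm on level $k+1$ exceeds the norm on level $k$ by at most a multiple of the square root of the Dirichlet form of $K_k$.
\item[(P3)] We deduce that one level amplifies squared norms by at most $1+C/m$. Mixing damps them by about $1+cm/\beta^2$. The two effects balance when $m$ is of order $\beta$.
\item[(P4)] A martingale argument turns this into Theorem~\ref{thm:upper}.
\item[(P5)] For the lower bounds, we show that the ancestors of the final samples cannot move fast enough to follow the MLFPs.
\end{itemize}

\section{Estimates on a Single Level}\label{sec:level}

In Sections~\ref{sec:level} and~\ref{sec:upper}, Assumptions~\ref{ass:G} and~\ref{ass:S} hold, and $c,C>0$ depend only on $\kappa$. We use the following standard facts \cite{BGL,BL}. Let $\mu$ be $\gamma$ conditioned on a convex set of positive measure. For bounded Lipschitz $F$,
\begin{equation}\label{eq:LSI}
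\operatorname{Var}_\mu(F)\le\mu(|\nabla F|^2),\qquad
\operatorname{Ent}_\mu(F^2):=\mu\Big(F^2\log\frac{F^2}{\mu(F^2)}\Big)\le2\mu(|\nabla F|^2).
\end{equation}
For $\kappa$-Lipschitz $w$ and $\lambda\in\R$,
\begin{equation}\label{eq:Herbst}
\mu\big(e^{\lambda(w-\mu(w))}\big)\le e^{\lambda^2\kappa^2/2}.
\end{equation}
We also use the entropy inequality, which holds for every probability measure $\mu$ and every $w$ for which the terms are defined:
\begin{equation}\label{eq:entropy}
\mu(F^2w)\le\operatorname{Ent}_\mu(F^2)+\mu(F^2)\log\mu(e^w).
\end{equation}

\subsection{Conditional and acceptance probabilities}

Let $a_k(x)=\PP[x'\in A_k]$ be the acceptance probability of $K_k$. The next lemma contains (P1).

\begin{lemma}\label{lem:basic}\leavevmode
\begin{itemize}
\item[(a)] For bounded Lipschitz $\phi$ and $t\in J$,
\[
\frac{\dd}{\dd t}\mu_t(\phi)=\operatorname{Cov}_{\mu_t}(\phi,d_v)-\mu_t(v\cdot\nabla\phi).
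\]
\item[(b)] The function $R(t)=\sqrt{2|\log P(t)|}$ is $\kappa$-Lipschitz on $J$, and $R(t)\le C(1+|\beta-t|)$ there. Moreover, $c\beta^2\le|\log P_f|\le C\beta^2$.
\item[(c)] We have $p_k\ge c$ for $k\le L$, and $a_k(x)\ge c$ for $k<L$ and all $x\in A_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Following $v$ from the origin shows that $A(t)$ has interior points for $t\in J$. Gaussian integration by parts gives $\gamma(\psi d_v)=\gamma(v\cdot\nabla\psi)$ for bounded Lipschitz $\psi$. In particular, $\gamma(d_v)=0$. Take $\psi=\phi\int_G^\infty\chi(t)\,\dd t$ with $\chi\in C_c^\infty(J)$. Since $v\cdot\nabla G=-1$ almost everywhere on $\{G\in J\}$, we get
\[
\gamma(\chi(G)\phi)=\int\chi(t)\int_{A(t)}(\phi d_v-v\cdot\nabla\phi)\,\dd\gamma\,\dd t .
\]
Hence $G(U)$ has no atoms in $J$, and the inner integral is the derivative of $t\mapsto\int_{A(t)}\phi\,\dd\gamma$. For $\phi=1$ this reads $P'(t)=P(t)\mu_t(d_v)$. The quotient rule gives (a).

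(b) By Jensen's inequality and \eqref{eq:Herbst} for $\gamma$, we have $e^{\lambda\mu_t(d_v)}\le e^{\lambda^2\kappa^2/2}/P(t)$. Optimizing over $\lambda$ gives $P'/P\le\kappa R$, so $R$ is $\kappa$-Lipschitz. Markov's inequality gives $P(\beta+2\kappa)\ge1/2$, and the upper bounds follow. For a unit vector $e$, Jensen's inequality gives $\E\|U\|_*\ge\sqrt{2/\pi}\,\|e\|_*$. Thus $G$ is $2\kappa$-Lipschitz. The convex set $A(0)$ therefore lies in a half-space at distance $\beta/(2\kappa)$ from the origin, and $P_f\le e^{-\beta^2/(8\kappa^2)}$.

(c) Assumption~\ref{ass:S} implies $|\beta-t_k|\le3\kappa\sqrt k$. By (b), $p_1\ge c$ and
\[
|\log p_{k+1}|\le\kappa(t_k-t_{k+1})R(t_{k+1})\le C .
\]
Now let $x\in A_k$, $\delta=\delta_k$ and $y=\rho x$. By convexity,
\[
G(y)\le\rho t_k+(1-\rho)\beta\le t_k+3\kappa^2\delta .
\]
The interval $[t_k-2\kappa\delta,t_k+3\kappa^2\delta]$ lies in $J$. Following $v$ from $y$, we find $\bar y$ with $G(\bar y)\le t_k-2\kappa\delta$ and $|\bar y-y|\le4\kappa^3\delta$. Put $w=(\bar y-y)/\delta$. By a Gaussian shift and the Cauchy--Schwarz inequality,
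\[
\tfrac12\le\PP[\|\xi\|_*\le2\kappa]\le\PP[\bar y+\delta\xi\in A_k]
=\E\big[1_{A_k}(y+\delta\xi)e^{w\cdot\xi-|w|^2/2}\big]\le\sqrt{a_k(x)}\,e^{|w|^2/2}.\qedhere
\]
\end{proof}

\subsection{Comparison of consecutive levels}

Let $\|\cdot\|_k$ be the norm of $L^2(\pi_k)$, and let $\cE_k(f)=\pi_k(f\,(f-K_kf))$ be the Dirichlet form of $K_k$. We first compare $\cE_k$ with the integral of a squared gradient.

\begin{lemma}\label{lem:smooth}
For $1\le k<L$ and bounded measurable $f$ on $A_k$, there is a bounded Lipschitz function $F$ on $A_k$ with
\[
\|f-F\|_k^2+\delta_k^2\|\nabla F\|_k^2\le C\cE_k(f).
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Put
\[
F(x)=\frac{\E[f(x')1_A(x')]}{a(x)},\qquad e(x)=\E\big[(f(x')-f(x))^21_A(x')\big].
\]
By reversibility, $\pi(e)=2\cE(f)$. Jensen's inequality gives $|f-F|^2\le e/a$. Differentiating the Gaussian density of $x'$ yields
\[
\nabla F(x)=\frac{\rho}{\delta a(x)}\E\big[(f(x')-F(x))1_A(x')\,\xi\big].
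\]
The value $s=F(x)$ minimizes $\E[(f(x')-s)^21_A(x')]$. Hence Bessel's inequality gives $|\nabla F|^2\le e/(\delta a)^2$. Since $a\ge c$ on the convex set $A$, the claim follows.
\end{proof}

Part (a) of the next lemma is (P2). The trivial bound $\|f\|_{k+1}\le p_{k+1}^{-1/2}\|f\|_k$ would lose a constant factor on every level.

\begin{lemma}\label{lem:three}
Let $1\le k<L$ and $f\in L^2(\pi_k)$.
\begin{itemize}
\item[(a)] $\|f\|_{k+1}\le\|f\|_k+C\sqrt{\cE_k(f)}$.
\item[(b)] $\operatorname{Var}_{\pi_k}(f)\le C\beta^2\cE_k(f)$.
\item[(c)] If $f\ge0$ is bounded, $\pi_k(f)=1$ and $y:=\log\|f\|_k^2\ge32$, then
\[
\cE_k(f)\ge c\min\{1,y/\beta^2\}\|f\|_k^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By density we may assume that $f$ is bounded. Take $F$ from Lemma~\ref{lem:smooth} and extend it to a bounded Lipschitz function on $\R^n$.

(a) Let $t\in[t_{k+1},t_k]$. Apply \eqref{eq:entropy} to $w=\lambda(d_v-\mu_t(d_v))$, use \eqref{eq:Herbst} and \eqref{eq:LSI}, and optimize over $\lambda$. This gives
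\[
|\operatorname{Cov}_{\mu_t}(F^2,d_v)|\le2\kappa\,\mu_t(F^2)^{1/2}\mu_t(|\nabla F|^2)^{1/2}.
\]
The same bound holds for $|\mu_t(v\cdot\nabla F^2)|$. By Lemma~\ref{lem:basic}(a), the function $t\mapsto\mu_t(F^2)^{1/2}$ has Lipschitz constant at most $2\kappa p_{k+1}^{-1/2}\|\nabla F\|_k$ on this interval. Since $t_k-t_{k+1}\le\kappa^2\delta_k$, we obtain
\[
\|F\|_{k+1}\le\|F\|_k+C\delta_k\|\nabla F\|_k .
\]
Together with $\|f-F\|_{k+1}\le p_{k+1}^{-1/2}\|f-F\|_k$ and Lemma~\ref{lem:smooth}, this proves (a).

(b) This follows from \eqref{eq:LSI}, Lemma~\ref{lem:smooth} and $\delta_k^{-2}\le\kappa^3\beta^2$.

(c) If $\|f-F\|_k\ge\|f\|_k/4$, the claim follows from Lemma~\ref{lem:smooth}. Otherwise let $S=\{f>\|f\|_k/4\}$. Then
\[
\pi_k(S)\le4e^{-y/2},\qquad \|F1_S\|_k\ge\tfrac12\|f\|_k,\qquad \|F\|_k^2\le2\|f\|_k^2 .
\]
We apply \eqref{eq:entropy} to $w=|\log\pi_k(S)|\,1_S$, for which $\pi_k(e^w)\le2$, and get
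\[
\operatorname{Ent}_{\pi_k}(F^2)\ge\Big(\frac{y/2-\log4}4-2\log2\Big)\|f\|_k^2\ge\frac y{16}\|f\|_k^2 .
\]
By \eqref{eq:LSI} and Lemma~\ref{lem:smooth}, the left-hand side is at most $C\beta^2\cE_k(f)$.
\end{proof}

\section{Error Analysis with Short Chains}\label{sec:upper}

For $1\le k<L$ and a function $f$ on $A_{k+1}$, define a function on $A_k$ by
\[
T_kf=K_k^{m_k}(f1_{A_{k+1}})/p_{k+1}.
\]
It satisfies $\pi_k(T_kf)=\pi_{k+1}(f)$. For $k\ge1$, let $W_k$ be $Z_k$ times the empirical distribution of the seeds of level $k$, with $W_k=0$ if there are none. Let $\cF_k$ describe the run up to the selection of these seeds, with $\cF_0$ trivial. Given $\cF_k$, the samples $X_k^i$ are independent and identically distributed. Therefore
\begin{equation}\label{eq:onestep}
\E[W_{k+1}(f)\mid\cF_k]=W_k(T_kf),\qquad
\operatorname{Var}[W_{k+1}(f)\mid\cF_k]\le\frac{Z_k}{Np_{k+1}}W_k(T_k(f^2)).
\end{equation}
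This holds also for $k=0$ if we read $W_0(T_0f)$ as $\pi_1(f)$. In particular,
\begin{equation}\label{eq:unbiased}
\E W_k(f)=\pi_k(f).
\end{equation}
Neither \eqref{eq:onestep} nor \eqref{eq:unbiased} uses Assumptions~\ref{ass:G} and~\ref{ass:S}. In the rest of this section, $m_k=m$.

\subsection{Stability}

The following proposition and lemma prove (P3).

\begin{proposition}\label{prop:stab}
There is $C_1=C_1(\kappa)$ such that for $1\le k<L$ and $f\in L^2(\pi_{k+1})$,
\[
\|T_kf\|_k^2+m\,\cE_k(T_kf)\le(1+C_1/m)\,\|f\|_{k+1}^2 .
\]
\end{proposition}

\begin{proof}
We have $K_k=1_{A_k}Q1_{A_k}+(1-a_k)$, where $Q\phi(x)=\E\phi(x')$. The operator $Q$ is self-adjoint on $L^2(\gamma)$, with eigenvalue $\rho^j\ge0$ on the Hermite polynomials of degree $j$. Hence the spectrum of $K_k$ on $L^2(\pi_k)$ lies in $[0,1]$, and $H=K_k^{m/2}$ is well defined. Since $s^m(1+m(1-s))\le1$ on $[0,1]$,
\begin{equation}\label{eq:spectral}
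\|H\phi\|_k^2+m\,\cE_k(H\phi)\le\|\phi\|_k^2 .
\end{equation}
Lemma~\ref{lem:three}(a), the Cauchy--Schwarz inequality and \eqref{eq:spectral} give
\[
\|H\phi\|_{k+1}^2\le(1+C_1/m)\big(\|H\phi\|_k^2+m\,\cE_k(H\phi)\big)\le(1+C_1/m)\|\phi\|_k^2 .
\]
The adjoint of $H:L^2(\pi_k)\to L^2(\pi_{k+1})$ maps $f$ to $\phi_f=H(f1_{A_{k+1}})/p_{k+1}$. Thus $\|\phi_f\|_k^2\le(1+C_1/m)\|f\|_{k+1}^2$. Since $T_kf=H\phi_f$, a second use of \eqref{eq:spectral} completes the proof.
\end{proof}

For $1\le k\le l\le L$, put $f_{k,l}=T_k\cdots T_{l-1}1$, with $f_{l,l}=1$.

\begin{lemma}\label{lem:prop}\leavevmode
\begin{itemize}
\item[(a)] $\|f_{k,l}\|_k^2\le C\exp(C\beta^2/m^2)$.
\item[(b)] Let $m\ge C_0\beta$ with $C_0=C_0(\kappa)$ sufficiently large. If $\pi_{k+1}(f)=0$, then $\|T_kf\|_k^2\le(1-1/\beta)\|f\|_{k+1}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y_k=\log\|f_{k,l}\|_k^2$. Since $0\le f_{k,l}\le1/P_f$ and $\pi_k(f_{k,l})=1$, we have $y_k\le C\beta^2$. If $y_k\ge32$, Proposition~\ref{prop:stab} and Lemma~\ref{lem:three}(c) give
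\[
e^{y_k}(1+cmy_k/\beta^2)\le(1+C_1/m)\,e^{y_{k+1}}.
\]
Hence $y_k\le\max\{32,\ C_1\beta^2/(cm^2),\ y_{k+1}\}$. As $y_l=0$, the claim follows by induction.

(b) By Lemma~\ref{lem:three}(b), $(1+cm/\beta^2)\|T_kf\|_k^2\le(1+C_1/m)\|f\|_{k+1}^2$. For large $C_0$, the quotient of the two factors is at most $(1+1/\beta)/(1+3/\beta)\le1-1/\beta$.
\end{proof}

\subsection{The sampling error}

We now carry out (P4).

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\sigma$ be the first level with $Z_k>2$, or $\sigma=\infty$ if there is none. Define
\[
D_k(f)=1_{\{k\le\sigma\}}\big(W_k(f)-W_{k-1}(T_{k-1}f)\big).
\]
By \eqref{eq:onestep} and \eqref{eq:unbiased}, these are martingale differences with
\begin{equation}\label{eq:D}
\E D_k(f)^2\le C\|f\|_k^2/N .
\end{equation}

(a) For $l\le\sigma$, a telescoping sum gives $Z_l-1=S_l:=\sum_{k\le l}D_k(f_{k,l})$. By \eqref{eq:D} and Lemma~\ref{lem:prop}(a),
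\begin{equation}\label{eq:S}
\E S_l^2\le C\beta^2\exp(C\beta^2/m^2)/N .
\end{equation}
The first level $l$ with $|Z_l-1|>\varepsilon$ satisfies $l\le\sigma$. Chebyshev's inequality and a sum over $l$ prove (a).

(b) We have to avoid the factor $\beta^2$ lost in the sum over $l$. Split $\{1,\dots,L\}$ into at most $C\beta$ blocks of at most $\beta$ consecutive levels. For a block $\{k_0,\dots,k_1\}$, define the envelope
\[
\psi_{k_1}=1,\qquad
\psi_k=\max\{1,T_k\psi_{k+1}\}\quad(k_0\le k<k_1),\qquad
\psi_k=T_k\psi_{k+1}\quad(1\le k<k_0).
\]
Since $T_k$ preserves means, Proposition~\ref{prop:stab} gives, within the block,
\[
\|\psi_k-1\|_k^2\le\|T_k\psi_{k+1}-1\|_k^2\le\|\psi_{k+1}-1\|_{k+1}^2+\frac{C_1}m\|\psi_{k+1}\|_{k+1}^2 .
\]
We take $C_0\ge256C_1$. By induction, $\|\psi_k-1\|_k^2\le4C_1(k_1-k)/m\le1/64$ within the block. In particular, $\bar\psi:=\pi_{k_0}(\psi_{k_0})=\pi_1(\psi_1)$ satisfies $|\bar\psi-1|\le1/8$.

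Put $\zeta_k=\psi_k-\bar\psi f_{k,L}$. Within the block, $\|\zeta_k\|_k\le C$. Moreover, $\pi_{k_0}(\zeta_{k_0})=0$, and $\zeta_k=T_k\zeta_{k+1}$ for $k<k_0$. Lemma~\ref{lem:prop}(b) therefore yields
\begin{equation}\label{eq:zeta}
\sum_{k\le k_1}\|\zeta_k\|_k^2\le C\beta .
\end{equation}
Let $l\le\sigma$ belong to the block. Since $\psi_l\ge1$ and $T_k\psi_{k+1}\le\psi_k$,
\begin{equation}\label{eq:envelope}
Z_l\le W_l(\psi_l)\le\bar\psi+\bar\psi\sum_{k\le l}D_k(f_{k,L})+\sum_{k\le l}D_k(\zeta_k).
\end{equation}
Replacing $\max$ by $\min$ gives a second envelope. It satisfies the same norm bounds and the reverse of \eqref{eq:envelope}.

We apply Doob's inequality to both sums in \eqref{eq:envelope}. The first sum does not depend on the block. Its modulus stays below $1/8$ for all $l\le L$, except with probability $C\beta^2/N$. By \eqref{eq:zeta}, the modulus of the second sum stays below $1/8$, except with probability $C\beta/N$ for each block and envelope. Thus, outside an event of probability $C\beta^2/N$,
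\[
|Z_l-1|\le\tfrac18+\tfrac9{64}+\tfrac18<\tfrac12\qquad\text{for all }l\le\min\{\sigma,L\}.
\]
This forces $\sigma=\infty$ and $Z_L-1=S_L$. Now (b) follows from \eqref{eq:S}.
\end{proof}

\begin{remark}[Affine linear LSFs]
Let $G=\beta-u_1$ with the schedule \eqref{eq:schedule}. The estimates depend on one coordinate only, so we may take $n=1$. The Poincar\'e constant of a log-concave law on $\R$ is at most $12$ times its variance \cite{Bob}, and the variance of $\pi_k$ is at most $C/k$. Lemma~\ref{lem:three}(b) then holds without the factor $\beta^2$. For $m\ge C$, Proposition~\ref{prop:stab} gives $\|f_{k,l}\|_k^2\le2$, and Theorem~\ref{thm:upper}(a) holds without the exponential factor. Thus the condition on the MLFPs in Theorem~\ref{thm:lower}(b) cannot be dropped.
\end{remark}

\section{Lower Bounds for Prescribed Thresholds}\label{sec:lower}

\subsection{The number of samples}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
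Let $0<q<1$ and $X=\mathrm{Bin}(N,q)/(Nq)$. Its variance is $s=(1-q)/(Nq)$, and its third central moment is at most $s^2$. By the Cauchy--Schwarz inequality,
\[
1-\E\sqrt X=\tfrac12\E(\sqrt X-1)^2\ge\tfrac14\E\frac{(X-1)^2}{1+X}\ge\frac{s^2}{4\E[(X-1)^2(1+X)]}\ge\frac s{4(2+s)} .
\]
For $s\le2$ this gives $\E\sqrt X\le e^{-s/16}$. For $s>2$ we use $\E\sqrt X\le\PP[X>0]^{1/2}\le s^{-1/2}$. Since $1/q=1+Ns\le(1+s)^N$, in both cases
\begin{equation}\label{eq:binom}
\E\sqrt X\le(1+s)^{-1/16}\le q^{\tau},\qquad \tau=1/(16N).
\end{equation}
The bound is trivial for $q=1$.

Given $\cF_{k-1}$, the number $N\widehat p_k$ is binomial with some success probability $q_k$. Let $\Pi=q_1\cdots q_L$ if $\widehat P_L>0$, and $\Pi=0$ otherwise. By \eqref{eq:binom},
\begin{equation}\label{eq:frac}
\E\big[\widehat P_L^{1/2}\,\Pi^{-1/2-\tau};\ \widehat P_L>0\big]\le1 .
\end{equation}
Let $\eta_k$ be the empirical distribution of the seeds, with $\eta_k=0$ if there are none. Given $\cF_{k-1}$ and $\widehat p_k>0$, the mean of $\eta_k$ does not depend on the value of $\widehat p_k$. Hence, for $f\ge0$,
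\[
\E[q_k\eta_k(f)\mid\cF_{k-1}]\le\E[\widehat p_k\eta_k(f)\mid\cF_{k-1}]=p_k\,\eta_{k-1}(T_{k-1}f),
\]
where the right-hand side is $p_1\pi_1(f)$ for $k=1$. Iterating gives $\E\Pi\le P_f$. We combine this with \eqref{eq:frac} by H\"older's inequality, using the weights $2\lambda$ and $(1+2\tau)\lambda$ with $\lambda=1/(3+2\tau)$. The result is $\E\widehat P_L^{\lambda}\le P_f^{(1+2\tau)\lambda}$. Thus $\E\min\{1,Z_L\}\le\E Z_L^\lambda\le P_f^{1/(24N+1)}$.
\end{proof}

\subsection{Time reversal}

Fix $1\le j<L$ and put $S=m_j+\dots+m_{L-1}$. Every seed of level $L$ descends from a seed of level $j$ along a \emph{trajectory} of $S$ moves. The \emph{reversed chain} $Y_0,\dots,Y_S$ starts from $Y_0\sim\pi_L$. It makes $m_{L-1}$ moves of $K_{L-1}$, then $m_{L-2}$ moves of $K_{L-2}$, and so on down to $K_j$.

\begin{lemma}\label{lem:reverse}
Let $\mathcal T$ be a measurable set of trajectories. Let $B$ be an event on which the trajectories of all seeds of level $L$ belong to $\mathcal T$. Then
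\[
\E[Z_L1_B]\le\PP[(Y_S,\dots,Y_0)\in\mathcal T].
\]
\end{lemma}

\begin{proof}
Consider $Z_L$ times the empirical distribution of these trajectories. The conditioning that gave \eqref{eq:unbiased} shows that its mean is
\[
P_f^{-1}\,\gamma(\dd x_0)1_{A_j}(x_0)\,K_j(x_0,\dd x_1)\cdots K_{L-1}(x_{S-1},\dd x_S)\,1_{A_L}(x_S),
\]
where the indicator of $A_{k+1}$ follows the last move of level $k$. Apply the identity
\[
1_{A_k}(x)\gamma(\dd x)K_k(x,\dd y)=1_{A_k}(y)\gamma(\dd y)K_k(y,\dd x)
\]
to each move in turn. This transforms the measure into the law of $(Y_S,\dots,Y_0)$.
\end{proof}

\subsection{Turning MLFPs}

We now prove (P5) for smooth LSFs.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Here $c,C$ depend only on $g$, and thus also on $n$. We measure the angle to the final MLFP by
\[
\phi(u)=1-\frac{u\cdot z(0)}{|u|\,|z(0)|}\in[0,2].
\]
The function $s\mapsto|z(s)|$ is convex on $(\inf g,\infty)$, and $|z(s)-z(s')|^2\le|z(s)|^2-|z(s')|^2$ for $s<s'$. Hence $z$ is continuous. By Assumption~\ref{ass:turn}, there are $0<s_0<s_1<1$ and $c_0>0$ with $\phi(z(s))\ge2c_0$ on $[s_0,s_1]$.

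\emph{Step 1: concentration at the MLFP.} Let $0\le t\le\beta s_1$ and $u^*=\beta z(t/\beta)$. Then $c\beta\le|u^*|\le C\beta$. The gradient $\nabla G(u^*)$ is a negative multiple of $u^*$, of length at least $c$. Within distance $2\beta$ of $u^*$, the Hessian of $G$ is bounded by $C/\beta$.

Fix a ball $B_0\subset\{g\le0\}$. The set $A(t)$ contains the ball $(1-\beta^{-2})u^*+\beta^{-1}B_0$, which has radius $c/\beta$ and lies within $C/\beta$ of $u^*$. On $A(t)$, convexity gives $|x|^2\ge|u^*|^2+|x-u^*|^2$. Therefore
\begin{equation}\label{eq:conc}
c\beta^{-n}e^{-|u^*|^2/2}\le P(t)\le e^{-|u^*|^2/2},\qquad
\mu_t(|x-u^*|>r)\le C\beta^ne^{-r^2/4}.
\end{equation}
We choose $r=C_2\sqrt{\log(N\beta)}$, with $C_2\ge2$ so large that the last bound is at most $1/(N\beta^4)$. Since $Z_0=1$, the claim is trivial unless $M\le\beta^3$ and $r\le c_1\beta$, where $c_1>0$ is a constant that we may choose small. We assume both inequalities.

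\emph{Step 2: a drift bound for every step size.} Let $K$ be a pCN kernel for $A(t)$ with any step size $\delta$, and put $V(u)=\phi(u)+r|u|/\beta^2$. We claim that
\begin{equation}\label{eq:drift}
KV(x)-V(x)\le Cr/\beta^3\qquad\text{for }x\in A(t),\ |x-u^*|\le r .
\end{equation}
Let $I$ be the indicator of acceptance, $a=\E I$ and $q=\delta\sqrt a$. From $|x'|\le\rho|x|+\delta|\xi|$ we get
\begin{equation}\label{eq:radial}
\E[(|x'|-|x|)I]\le-c\beta q^2+\sqrt n\,q .
\end{equation}
Since $Cq-c\beta q^2\le C'/\beta$ for all $q$, the claim follows from \eqref{eq:radial} and the bound
\begin{equation}\label{eq:angular}
\E[(\phi(x')-\phi(x))I]\le Crq/\beta^2+Cr/\beta^3,
\end{equation}
which we now prove.

Suppose first that $\delta^2\ge4r/|u^*|$, and let $\omega=u^*/|u^*|$. Acceptance requires $\omega\cdot x'\ge|u^*|$, whereas $\rho\,\omega\cdot x\le(1-\delta^2/4)|u^*|$. Hence
\[
a\le\exp(-\delta^2|u^*|^2/32)\le e^{-c\beta},
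\]
and \eqref{eq:angular} holds because $\phi$ is bounded.

Now let $\delta^2<4r/|u^*|$, so that $\delta^2\le Cr/\beta\le1/2$. The function $\phi$ is bounded and homogeneous of degree zero. Its gradient $w=\nabla\phi(x)$ is orthogonal to $x$ and satisfies $|w|\le C/\beta$. Moreover,
\[
\phi(x')=\phi(x+\delta\xi/\rho)\le\phi(x)+(\delta/\rho)\,w\cdot\xi+C\delta^2|\xi|^2/\beta^2 .
\]
The last term contributes at most $Cr/\beta^3$. The point $y=\rho x$ lies within $Cr$ of $u^*$. Hence $|\nabla G(y)|\ge c$, and $\nu=\nabla G(y)/|\nabla G(y)|$ lies within $Cr/\beta$ of $-x/|x|$. Write $w=(w\cdot\nu)\nu+w^\perp$. Then $|w\cdot\nu|\le Cr/\beta^2$, and the component along $\nu$ contributes at most $Crq/\beta^2$.

For the other component, let $I_0$ be the indicator of the event $G(y)+\delta\nabla G(y)\cdot\xi\le t$. It depends only on $\nu\cdot\xi$, so $\E[w^\perp\cdot\xi\,I_0]=0$. On the shell $i-1\le|\xi|<i$ with $i\le\beta$, Taylor's formula shows that $I$ and $I_0$ differ only in a slab of width $C\delta i^2/\beta$. Summing over the shells gives
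\[
\E[|\xi|\,|I-I_0|]\le C\delta/\beta+Ce^{-c\beta^2}.
\]
Thus $w^\perp$ contributes at most $C\delta^2/\beta^2+Ce^{-c\beta^2}\le Cr/\beta^3$. This proves \eqref{eq:angular}.

\emph{Step 3: conclusion.} Suppose that no threshold lies in $[\beta s_0,\beta s_1]$. By \eqref{eq:conc}, some level then has $p_k\le P(\beta s_0)/P(\beta s_1)\le Ce^{-c\beta^2}$. Since $Z_k=0$ unless $N\widehat p_k\ge1$,
\[
\E\min\{Z_{k-1},Z_k\}\le\E[Z_{k-1}N\widehat p_k]=Np_k .
\]
As $N\le e^{c_1^2\beta^2}$, this is at most $C/\beta$ for small $c_1$.

Otherwise fix $j$ with $t_j\in[\beta s_0,\beta s_1]$, and let $u_k^*$ be the MLFP of $A_k$. For $j\le k<L$, let $B_k$ be the event that some chain of level $k$ has a state at distance more than $r$ from $u_k^*$. By \eqref{eq:unbiased}, the invariance of $\pi_k$ and the choice of $r$,
\[
\sum_{k=j}^{L-1}\E[Z_k1_{B_k}]\le\sum_{k=j}^{L-1}\frac{N(m_k+1)}{N\beta^4}\le\frac2\beta .
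\]
Let $\mathcal T$ consist of the trajectories whose moves of level $k$ start and end within $r$ of $u_k^*$, for all $k$. If no $B_k$ occurs, all trajectories lie in $\mathcal T$. Let $E$ be the event $\{(Y_S,\dots,Y_0)\in\mathcal T\}$. Lemma~\ref{lem:reverse} gives
\[
\E\min_kZ_k\le2/\beta+\PP[E].
\]
On $E$ we have $|Y_S-u_j^*|\le r$, so $V(Y_S)\ge c_0$ for small $c_1$. We kill the reversed chain as soon as a move of some level $k$ would start at distance more than $r$ from $u_k^*$. Then \eqref{eq:drift} applies to every move, and
\[
c_0\,\PP[E]\le\E\big[V(Y_0);\,|Y_0|\le C\beta\big]+CMr/\beta^3 .
\]
Since $\phi(u_L^*)=0$, \eqref{eq:conc} bounds the first term on the right by $Cr/\beta$.
\end{proof}

\subsection{Two linear components}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Put $r=4\sqrt{\log(N\beta)}$. We may assume $mr\le\beta/8$. For $1\le k<L$,
\[
A_k=\{u_1\ge\sqrt k,\ u_2\ge\sqrt k-\beta/2\}.
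\]
Let $j$ be the first level with $\sqrt j>\beta/2-r$, and $l$ the first with $\sqrt l\ge\beta/2+2r$. Then $l<L$, $l-j\le4r\beta$, and $\delta_k^2\le8/\beta^2$ for $k\ge j$.

Compare the run with a run for the half-planes $\{u_1\ge\sqrt k\}$ that uses the same random numbers. In the second run, no decision depends on the second coordinates. The second coordinate of each sample and proposal is therefore standard normal. Except with probability $2N(M+1)e^{-r^2/2}\le1/\beta$, all of them lie in $[-r,r]$. In that case the two runs agree up to the samples $X_{j-1}^i$, and all seeds of level $j$ have $u_2\le r$. By Lemma~\ref{lem:reverse},
\[
\E\min\{1,Z_L\}\le1/\beta+\PP[(Y_S)_2\le r].
\]
Let $V(s)=\max\{2r-s,0\}^2$. For $\rho\ge1/2$ we have $V(\rho s)\le V(s)+16r^2\delta^2$ and
\[
V(\rho s+\delta\xi_2)\le V(\rho s)+V'(\rho s)\delta\xi_2+\delta^2\xi_2^2 .
\]
The acceptance indicator $I$ is non-decreasing in $\xi_2$, so $\E[\xi_2I]\ge0$. Also $V'\le0$. Hence one move increases the mean of $V(x_2)$ by at most $17r^2\delta^2$. Before its first move of level $l-1$, the reversed chain lies in $A_l$, where $V(x_2)=0$. It then makes $m(l-j)$ further moves. Markov's inequality gives $\PP[(Y_S)_2\le r]\le Cmr/\beta$.
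\end{proof}

\section{Lower Bound for Adaptive Thresholds}\label{sec:adaptive}

The identity \eqref{eq:unbiased} is not available for Algorithm~\ref{alg:adaptive}. We use test functions whose growth is bounded for every threshold and step size.

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Put $\beta'=(1-2\theta)\beta$. Define $\tau_2=\infty$, $\tau_{n+1}=0$, and $\tau_j=\theta^{j-1}(1+\theta)\beta$ for $3\le j\le n$. For $3\le j\le n$,
\begin{equation}\label{eq:phase}
A(\tau_j)\subset\{u_j\ge-\theta\beta\ \text{ and }\ u_i\ge\beta'\text{ for all }i<j\}.
\end{equation}
The thresholds $t_k$ are non-increasing. Let $k_j$ be the first level with $t_k\le\tau_j$, and let $j(k)$ be the largest $j$ with $t_k\le\tau_j$. We call level $k$ \emph{exceptional} if, for some $3\le j\le n$, we have $k=k_j$ and a seed of level $k$ has $u_j>\theta\beta$.

\emph{Step 1: exceptional levels are unlikely.} Fix $j$ and an integer $\ell\ge1$. Run the algorithm with the same random numbers for the LSF
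\[
G^{(j)}(u)=\max\Big\{\tau_j,\ \max_{i\ne j}\theta^{i-1}(\beta-u_i)\Big\}.
\]
In this run, no threshold, decision or step size depends on the $j$-th coordinates. Hence the $j$-th coordinate of each sample and proposal is standard normal. At most $N\ell$ such points are generated before the seeds of level $\ell$ are selected. Suppose that all of them satisfy $|u_j|\le\theta\beta$. At these points $G^{(j)}=\max\{G,\tau_j\}$, so the two runs agree as long as the thresholds exceed $\tau_j$. If $k_j\le\ell$, the seeds of level $k_j$ are therefore among these points. Consequently,
\begin{equation}\label{eq:exc}
\PP[\text{some level }k\le\ell\text{ is exceptional}]\le2nN\ell\,e^{-\theta^2\beta^2/2}.
\end{equation}

\emph{Step 2: test functions.} For $w\in\R^n$ and every step size, the proposal satisfies
\begin{equation}\label{eq:exp}
\E e^{w\cdot x'}\le\exp\big(\rho\,w\cdot x+(1-\rho)|w|^2\big)\le\max\{e^{w\cdot x},e^{|w|^2}\}.
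\end{equation}
Let $\lambda_j=\frac12(1-3\theta)\beta\sqrt{j-1}$ and $\Lambda_j=(1-3\theta)\beta\sum_{i=3}^{j-1}\lambda_i$. Define $\psi_{n+1}=e^{\Lambda_{n+1}}$ and
\begin{align*}
\psi_2(u)&=e^{-\beta'^2/2}+\exp\Big(\frac{\beta'}2(u_1+u_2-2\beta')\Big),\\
\psi_j(u)&=\exp\Big(\Lambda_j+\frac{\beta'}2\sum_{i<j}(u_i-\beta')+\lambda_j(u_j-\theta\beta)\Big),\qquad 3\le j\le n .
\end{align*}
We claim that for $2\le j\le n$, every pCN kernel $K$ for a set $A\subset A(\tau_j)$ satisfies
\begin{equation}\label{eq:double}
K\psi_j\le2\psi_j\quad\text{on }A .
\end{equation}
Note that $K\psi(x)\le\psi(x)+\E\psi(x')$ for $\psi\ge0$. The function $\psi_2$ is a multiple of $e^{w\cdot u}+e^{|w|^2}$, and $K$ preserves constants, so \eqref{eq:exp} gives the case $j=2$. For $j\ge3$, the function $\psi_j$ is a multiple of $e^{w\cdot u}$. By \eqref{eq:phase},
\[
w\cdot u-|w|^2\ge\tfrac14(j-1)\beta'^2-\lambda_j(\lambda_j+\theta\beta)\ge0\qquad\text{on }A(\tau_j),
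\]
because $\lambda_j+\theta\beta\le\frac12(1-\theta)\beta\sqrt{j-1}$ and $(1-3\theta)(1-\theta)\le(1-2\theta)^2$. Again \eqref{eq:exp} gives \eqref{eq:double}.

Next, for $3\le j\le n$,
\begin{equation}\label{eq:switch}
\psi_j\le\psi_{j-1}\ \text{ on }A(\tau_j)\cap\{u_j\le\theta\beta\},\qquad\text{and}\qquad\psi_{n+1}\le\psi_n\ \text{ on }A(0).
\end{equation}
The statements for $\psi_3$ and $\psi_{n+1}$ are immediate. For $4\le j\le n$, we have $\lambda_{j-1}\ge\beta'/2$ and thus
\[
\log(\psi_j/\psi_{j-1})=(\beta'/2-\lambda_{j-1})(u_{j-1}-\beta')+\lambda_j(u_j-\theta\beta)\le0 .
\]

\emph{Step 3: the number of levels.} Let $\Sigma_k$ be the sum of $\psi_{j(k)}$ over the seeds of level $k$, and set it to zero from the first exceptional level on. By \eqref{eq:double}, the sum of $\psi_{j(k)}$ over one chain has conditional mean at most $2^b$ times its value at the seed. Together with \eqref{eq:switch}, this shows that $2^{-b(k-1)}\Sigma_k$, stopped at $L$, is a supermartingale. Its initial mean is at most $N\gamma(\psi_2)\le2N$. Without exceptional levels, $\Sigma_L=(N/b)e^{\Lambda_{n+1}}$. Hence
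\begin{equation}\label{eq:levels}
\PP[L\le\ell,\ \text{no exceptional level}]\le2b\,2^{b(\ell-1)}e^{-\Lambda_{n+1}}.
\end{equation}
For $n\ge100$,
\[
\Lambda_{n+1}\ge\tfrac12(0.97)^2\beta^2\cdot\tfrac23\big((n-1)^{3/2}-1\big)\ge0.617\,n^{3/2}\beta^2/2 .
\]
Choose $\ell=1+\lfloor0.615\,n^{3/2}\beta^2/(2b\log2)\rfloor$. By \eqref{eq:exc} and \eqref{eq:levels}, $\PP[L\le\ell]\le CNe^{-c\beta^2}$. As $\beta\to\infty$, we have $|\log P_f|=(1+o(1))n\beta^2/2$. For large $\beta$, the event $L>\ell$ therefore implies $\widehat P\le b^{-\ell}\le P_f^\alpha$. Bounded values of $\beta$ are covered by increasing $C$.
\end{proof}

\section{Approximate Models}\label{sec:model}

We return to the setting of \cite{WLPU}, where only a discretized LSF $G_h$ can be evaluated. Write $P_{f,h}=\PP[G_h\le0]$. The exact limit state $G$ may be any random variable on the same probability space.

\begin{corollary}\label{cor:model}
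Let $G_h$ satisfy Assumption~\ref{ass:G} with $\beta=G_h(0)$, and let $0<\varepsilon\le1$. If
\[
\PP[|G-G_h|>\varepsilon/\beta]\le\varepsilon P_{f,h},
\]
then $|P_f-P_{f,h}|\le C\varepsilon P_{f,h}$. With $C\varepsilon^{-2}\beta^5$ evaluations of $G_h$, Algorithm~\ref{alg:fixed} achieves $|\widehat P_L-P_f|\le C\varepsilon P_{f,h}$ with probability at least $3/4$. Here $C$ depends only on $\kappa$.
\end{corollary}

\begin{proof}
We have
\[
\PP[G_h\le-\varepsilon/\beta]-\varepsilon P_{f,h}\le P_f\le\PP[G_h\le\varepsilon/\beta]+\varepsilon P_{f,h}.
\]
By Lemma~\ref{lem:basic}(b), both probabilities are within a factor $e^{C\varepsilon}$ of $P_{f,h}$. Now apply Theorem~\ref{thm:upper}(b).
\end{proof}

Suppose that $|G-G_h|\le C_{\mathrm{FE}}h^s$, as in \cite{WLPU}, that one evaluation costs $h^{-q}$, and that $\kappa$ does not depend on $h$. The total work for relative accuracy $\varepsilon$ is then
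\[
\mathcal O\big(\varepsilon^{-2-q/s}\,|\log P_f|^{5/2+q/(2s)}\big).
\]

\begin{example}[Log-normal diffusion]
Consider the problem of \cite[Section~5.3]{WLPU} without truncation of the random field. It reads $-(e^Zy')'=0$ on $(0,1)$, with $y(0)=1$ and $y(1)=0$. The Gaussian field $Z$ has mean $\mu_Z$ and covariance $\sigma_Z^2e^{-|x-\tilde x|/\lambda}$. Failure means that the flow rate exceeds $q_{\max}$. Linear finite elements with midpoint quadrature on $n=1/h$ cells give the flow rate
\[
q_h=\Big(h\sum_{i=1}^ne^{-Z(x_i)}\Big)^{-1},\qquad Z(x_i)=\mu_Z+\sigma_Z(BU)_i,
\]
where $BB^T$ is the correlation matrix at the midpoints $x_i$.

The LSF $G_h=\sigma_Z^{-1}\log(q_{\max}/q_h)$ is convex, being a log-sum-exp function. It is $1$-Lipschitz for $\|u\|_*=\max_i|(Bu)_i|$, and $\E\|U\|_*\le\E\sup|Z-\mu_Z|/\sigma_Z\le C(\lambda)$. The vector $v=B^{-1}(1,\dots,1)^T$ satisfies $G_h(u+tv)=G_h(u)-t$ and
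\[
|v|^2=1+(n-1)\tanh\frac h{2\lambda}\le1+\frac1{2\lambda}.
\]
Hence Assumption~\ref{ass:G} holds with $\kappa=\kappa(\lambda)$ and $\beta=(\log q_{\max}-\mu_Z)/\sigma_Z$. For $\beta\ge4\kappa^2$, Theorem~\ref{thm:upper} applies uniformly in the mesh size, the variance and the threshold.
\end{example}

\section{Conclusion and Outlook}

For regular convex LSFs, subset simulation with pCN moves and prescribed thresholds has cost exponent $5/2$. The upper and lower bounds differ by a factor of order $(\log|\log P_f|)^{1/2}$. Chains of length of order $|\log P_f|^{1/2}$ suffice, although they do not mix. If the chain length is kept fixed and the MLFP turns, the sample size must grow like a power of $1/P_f$. As the event becomes rarer, part of the additional budget therefore has to go into longer chains.

These results concern the dependence on $P_f$. The constants in our proofs are large, and we make no claim about the size of the effect at a particular value such as $P_f=10^{-4}$. Three questions remain open. First, Theorem~\ref{thm:lower}(b) shows that some level is underestimated, and we have proved this for the last level only in explicit examples. Second, for adaptive thresholds we have a counterexample but not the sharp exponent. Third, the lower bounds are specific to pCN moves. They do not cover componentwise Metropolis moves or proposals adapted to the covariance of the samples. Proposals that take long steps along the limit-state surface may admit a smaller exponent.

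\end{document}
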